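\documentclass[aps,prd,preprint,tightenlines]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Family-universal $SU(4)_L\otimes U(1)_X$ three-family model without tree-level flavor changing neutral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the known $SU(4)_L\otimes U(1)_X$ (3-4-1) models whose anomalies fix the number of families, the quarks or the leptons have family dependent gauge couplings, and flavor changing neutral currents (FCNC) appear at tree level. We show that this can be avoided. A renormalizable model without exotic electric charges is constructed from $N_f$ identical families and one set of heavy leptons built around a decuplet. It is anomaly free only for $N_f=3$, and the same cancellation works in every $SU(N)_L\otimes U(1)_X$ theory with $N\geq 3$. For arbitrary Yukawa couplings, no gauge boson or scalar mediates tree-level FCNC among ordinary quarks or leptons, and the CKM matrix is unitary. We exhibit a stable vacuum in which all exotic fermions are heavy. By examining every $SU(4)_L$ multiplet compatible with ordinary charges we prove that, in the absence of mirror quarks, any such model contains a weak triplet of leptons, and that our anomaly-cancelling content is the smallest possible. The low energy neutral currents are obtained in closed form for arbitrary vacuum expectation values. The meson mixing bound of 11.5 TeV found for a nonuniversal 3-4-1 model has no counterpart here.
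\end{abstract}

\maketitle

\section{\label{sec:intr}Introduction}
The standard model (SM) gives no reason why there should be three fermion families. A partial answer is offered by the gauge groups $SU(3)_c\otimes SU(N)_L\otimes U(1)_X$ with $N=3$ (3-3-1) \cite{331} and $N=4$ (3-4-1) \cite{341}, where a single family can be anomalous while three together are not. In such ``three-family models'' the cancellation has been arranged by placing the families in different representations. The new neutral gauge bosons then distinguish among the families and transmit flavor changing neutral currents (FCNC).

In the 3-4-1 theory the electric charge is
\begin{equation}\label{ch}
Q=T_{3L}+\frac{b}{\sqrt{3}}T_{8L}+\frac{c}{\sqrt{6}}T_{15L}+X .
\end{equation}
Ponce and S\'anchez \cite{ps} found four three-family models without exotic electric charges: A and B with $b=c=1$, and E and F with $b=1$, $c=-2$. S\'anchez, Wills-Toro and Zuluaga \cite{swz} analyzed Model B. They removed the mixing of ordinary and exotic fermions with a $Z_2$ symmetry, but FCNC remained in both the gauge and the scalar sectors. With a Fritzsch ansatz, $B^0_d-\bar B^0_d$ mixing raised their bound on the new neutral boson mass from 2.02 TeV to 11.5 TeV (see also Ref.~\cite{ns}). Bounds of this kind depend strongly on unknown quark rotations. In a 3-3-1 model they range from about 0.5 TeV to 165 TeV \cite{escalona}.

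Two ways around the quark FCNC are known. In the flipped 3-3-1 model of Fonseca and Hirsch \cite{fh}, and in its 3-4-1 version \cite{dma}, the quark families are identical and one lepton family lies in a symmetric tensor. The FCNC then move to the leptons. In sequential models \cite{seq,bp} all families are identical, but each is anomaly free and their number is no longer fixed. Recent classifications based on fundamental representations show the same alternative \cite{class331,class341}. In particular, every 3-4-1 spectrum with three identical quark families in Ref.~\cite{class341} is a sum of one-family sets.

Here we construct a model, called Model U, that fixes the number of families and has no tree-level FCNC in either sector. To our knowledge no earlier 3-3-1 or 3-4-1 model has both properties. From Ref.~\cite{fh} we borrow the idea of a colorless symmetric tensor whose weak triplet has zero hypercharge, and from Ref.~\cite{swz} the four scalar quadruplets and the $Z_2$ symmetry. The new step is to keep all ordinary leptons out of the tensor. Together with the fields that make its doublets heavy, the tensor has cubic anomaly $-6$, while each family has $+2$.

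In Sec.~\ref{sec:rev} we list all multiplets with ordinary charges and find the smallest universal three-family spectra. Sec.~\ref{sec:model} presents Model U, its vacuum and its currents, and Sec.~\ref{sec:mass} its fermion masses. Electroweak and flavor constraints are treated in Sec.~\ref{sec:con}. In Sec.~\ref{sec:comp} we compare with the nonuniversal models, and Sec.~\ref{sec:sum} contains our conclusions.

\section{\label{sec:rev}3-4-1 models with universal families}
All fermions are written as left-handed Weyl fields, and $Y=Q-T_{3L}$. The $SU(4)_L$ indices are $k,l,m,n=1,\dots,4$. They split into $i,j=1,2$, on which $SU(2)_L$ acts, and $r,s=3,4$. On the representation 4, Eq.~(\ref{ch}) reads $Q=Dg(x_1,x_2,x_3,x_4)+X$, with $x_1-x_2=1$ and $\sum_kx_k=0$.

\subsection{\label{sec:noex}Models without exotic electric charges}
The gauge bosons have charges $x_k-x_l$. These are all $0$ or $\pm1$ exactly when each $\kappa_r=x_r-x_2$ is 0 or 1. We label the possibilities by
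\[
\sigma=1-\kappa_3-\kappa_4=2(x_1+x_2).
\]
Up to the exchange $3\leftrightarrow4$ they are
\begin{equation}\label{emb}
\begin{array}{lll}
\sigma=1: & x=(\frac34,-\frac14,-\frac14,-\frac14), & b=c=1,\\[2pt]
\sigma=-1:\quad & x=(\frac14,-\frac34,\frac14,\frac14), & b=c=-1,\\[2pt]
\sigma=0: & x=(\frac12,-\frac12,-\frac12,\frac12),\quad & b=1,\ c=-2 .
\end{array}
\end{equation}
Conjugating every $SU(4)_L$ multiplet reverses the sign of $\sigma$.

We consider all fermion spectra with the following properties.
\begin{itemize}
\item[(i)] They consist of color singlets of charge $0,\pm1$, color triplets of charge $2/3,-1/3$, and color antitriplets, and they are vectorlike under $SU(3)_c\otimes U(1)_Q$.
\item[(ii)] The color antitriplets are $SU(4)_L$ singlets, so there are no mirror quark doublets.
\end{itemize}
In contrast with Refs.~\cite{ps,class341}, we allow any representation of $SU(4)_L$.

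In the multiplet with Dynkin labels $[m_1m_2m_3]$, the largest and the smallest charges differ by $m_1+m_2+m_3$ if $\sigma=\pm1$, and by $m_1+2m_2+m_3$ if $\sigma=0$. This difference can be at most 1 for quarks and at most 2 for leptons. Nonsinglet quarks therefore lie in the 4, $4^*$ or 6, and the possible lepton multiplets are those of Table~\ref{tab1} and their conjugates.

Let ${\cal A}$ and $I$ be the cubic anomaly and the index, both normalized to 1 for the 4; their values are standard \cite{group}. Let $N_\ell$ be the number of colorless doublets with $Y=-1/2$ minus the number with $Y=+1/2$. A weak triplet with ordinary charges has $Y=0$. Hence the trace of $QT_{3L}^2$ over a lepton multiplet is $-N_\ell/4$. The same trace equals $\sigma{\cal A}/8+IX/2$, so that
\begin{equation}\label{nl}
N_\ell=-\frac{\sigma}{2}{\cal A}-2IX .
\end{equation}
This gives the last column of Table~\ref{tab1}.

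\begin{table}
\caption{\label{tab1}Colorless nonsinglet multiplets with charges $0,\pm1$ only, up to conjugation. Conjugation reverses $X$, ${\cal A}$ and $N_\ell$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Multiplet & Labels & Allowed $\sigma$ & $X$ & $I$ & ${\cal A}$ & $N_\ell$\\ \hline
4 & [100] & all & $-\sigma/4\mp1/2$ & 1 & 1 & $\pm1$\\
6 & [010] & $1,-1$ & $\mp1/2$ & 2 & 0 & $\pm2$\\
6 & [010] & $0$ & 0 & 2 & 0 & 0\\
10 & [200] & all & $-\sigma/2$ & 6 & 8 & $2\sigma$\\
15 & [101] & all & 0 & 8 & 0 & 0\\
20 & [110] & $1,-1$ & $-\sigma/4$ & 13 & 7 & $3\sigma$\\
$20'$ & [020] & $1,-1$ & 0 & 16 & 0 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

A spectrum with $N_f$ quark doublets is anomaly free if and only if its totals satisfy
\begin{equation}\label{anom}
{\cal A}=0,\qquad N_\ell=N_f .
\end{equation}
(For the corresponding 3-3-1 reduction see Ref.~\cite{bp}.) Indeed, $Q-X$ is a generator of $SU(4)_L$, and ${\cal A}=0$ makes every symmetrized trace of three such generators vanish. The $[SU(4)_L]^2U(1)_X$ anomaly is then proportional to
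\[
\mbox{Tr}(XT_{3L}^2)=\mbox{Tr}(QT_{3L}^2)=(N_f-N_\ell)/4 .
\]
When this also vanishes, $X$ may be replaced by $Q$ in the $[U(1)_X]^3$, $[SU(3)_c]^2U(1)_X$ and $[grav]^2U(1)_X$ anomalies. These three, and $[SU(3)_c]^3$, then vanish by (i).

We call an anomaly-free spectrum with $N_f=3$ {\it universal} if its three quark doublets have the same eigenvalues of all diagonal generators, and so do three of its $Y=-1/2$ lepton doublets. We call it a {\it three-family} spectrum if no subset of its nonsinglet multiplets satisfies Eq.~(\ref{anom}) with $N_f=1$. A subset with $N_f=2$ is then excluded too, since its complement would have $N_f=1$.

The two doublets of a sextet have different eigenvalues. In a universal spectrum the quarks thus fill three identical quadruplets, which we take to be 4's by keeping both signs of $\sigma$. The leptons must then have
\begin{equation}\label{target}
({\cal A},N_\ell)=(-9,3),
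\end{equation}
while those of a one-family subset would have $(-3,1)$.

\subsubsection{Models with quadruplets and sextets}
Suppose that no $10$, $10^*$, $20$ or $20^*$ is present. Set aside the real multiplets and the conjugate pairs, which do not contribute to Eq.~(\ref{target}). Let $p$, $p'$ and $t$ be the numbers of remaining multiplets with $({\cal A},N_\ell)=(-1,1)$, $(1,1)$ and $(0,2)$, a negative number standing for the conjugates. Then Eq.~(\ref{target}) gives
\[
p=6-t,\qquad p'=-3-t .
\]
Write $t=t_1+t_2+t_3$, with integers that differ by at most one, and put $p_\alpha=2-t_\alpha$, $p'_\alpha=-1-t_\alpha$. Each triple $(p_\alpha,p'_\alpha,t_\alpha)$ has $({\cal A},N_\ell)=(-3,1)$, and the three add up to $(p,p',t)$. Integers differing by at most one cannot have opposite signs, so each triple is an actual subset of the spectrum. The spectrum therefore splits into three one-family sets.

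The 10 and the 20 both contain $SU(2)_L$ triplets. We conclude that {\it every universal three-family spectrum contains a $10$, $10^*$, $20$ or $20^*$, and hence a weak triplet of leptons with $Y=0$.}

\subsubsection{\label{sec:min}Models with larger multiplets}
Let $d$ be the number of Weyl fields in nonsinglet lepton multiplets. We now find all universal three-family spectra with $d\leq30$. Two facts are used. Doublets with equal eigenvalues must lie in multiplets of equal quadrality (number of boxes modulo 4). Also, the weights of doublets are nondegenerate in the 4, 6, 10 and 15, and at most doubly degenerate in the 20.

Suppose first that a 20 or $20^*$ is present. The other multiplets have at most ten components, so together they have $|{\cal A}|\leq8$ and $|N_\ell|\leq3$. Equation (\ref{target}) requires them to have ${\cal A}=-16$ or $-2$, and $N_\ell=0$ or 6. Only $(-2,0)$ is possible, so the content is $20^*\oplus4^*\oplus4^*$. The $20^*$ has quadrality 1 and the $4^*$ has quadrality 3. No three doublets are equal, and this case is excluded.

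A decuplet must therefore be present. The number of quadruplets is odd, because $-9$ is odd. There is then no room for a $20'$. A 15 leaves room for just one decuplet and one quadruplet, and these three multiplets have different quadralities. So only quadruplets, sextets and decuplets occur, and the three equal doublets lie in three distinct multiplets.

Suppose that these three multiplets have quadrality 2. One of them is a decuplet, since otherwise $d\geq18+10+4$. They then contain at least 22 fields, and the rest of the spectrum is a single quadruplet. Table~\ref{tab1} gives $N_\ell=6\pm1$ for $\sigma\neq0$ and $N_\ell=\pm1$ for $\sigma=0$, contradicting Eq.~(\ref{target}).

The equal doublets thus lie in three identical quadruplets. With the decuplet these account for 22 fields, and the remaining eight or fewer have $|{\cal A}|\leq2$. The only way to reach $-9$ is $-3-8+2$, so the lepton content is
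\begin{equation}\label{sol}
3\times4^*\ \oplus\ 10^*\ \oplus\ 2\times4 .
\end{equation}
Finally, $N_\ell=3$ requires the two 4's to have total $N_\ell=2\sigma$, which fixes their $X$ values.

This is a three-family spectrum. A subset containing the $10^*$ has ${\cal A}\leq-6$. A subset without it has ${\cal A}=-3$ only if it consists of the three $4^*$'s, and then $N_\ell=3$. We have shown that {\it a universal three-family spectrum has $d\geq30$, and for each $\sigma$ the only nonsinglet lepton content with $d=30$ is Eq.~(\ref{sol}).}

\section{\label{sec:model}Model U}
We now build a complete model on Eq.~(\ref{sol}), treating the three embeddings in Eq.~(\ref{emb}) together.

\subsection{Fermion representations}
With quantum numbers referring to $[SU(3)_c,SU(4)_L,U(1)_X]$, one family ${\cal F}$ is
\begin{align*}
Q_L&=(u,d,D_3,D_4)_L\sim[3,4,\tfrac16-\tfrac\sigma4],\\
u^c&\sim[3^*,1,-\tfrac23],\quad d^c\sim[3^*,1,\tfrac13],\quad D^c_r\sim[3^*,1,\tfrac13-\kappa_r],\\
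L_L&=(e,\nu,E_3,E_4)_L\sim[1,4^*,\tfrac\sigma4-\tfrac12],\\
e^c&\sim[1,1,1],\quad \nu^c\sim[1,1,0],\quad E^c_r\sim[1,1,\kappa_r].
\end{align*}
The exotic quark $D_r$ has charge $\kappa_r-1/3$, and the exotic lepton $E_r$ has charge $-\kappa_r$. We take $N_f$ identical copies of ${\cal F}$ and one heavy set ${\cal H}$ consisting of
\begin{equation}\label{heavy}
\Theta\sim[1,10^*,\tfrac\sigma2],\qquad
\psi_r\sim[1,4,x_r-\tfrac\sigma2]\quad(r=3,4),\qquad
\chi\sim[1,1,\sigma].
\end{equation}
We also include a real multiplet $\Omega\sim[1,15,0]$. It carries no anomaly and serves only to give mass to the weak triplet in $\Theta$.

The set ${\cal H}$ is vectorlike under the SM group. The component $\Theta_{kl}$ has charge $x_1+x_2-x_k-x_l$, so $\Theta_{ij}$ is a real triplet. The component $\psi_r^k$ has quantum numbers conjugate to those of $\Theta_{kr}$. Both $\psi_3^4$ and $\psi_4^3$ are conjugate to $\Theta_{34}$, and $\chi$ supplies the missing partner. All charges are $0$ or $\pm1$.

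It follows that $N_\ell=N_f$ for any $N_f$, and Eq.~(\ref{anom}) reduces to
\begin{equation}\label{three}
(3-1)N_f-8+2=0,\qquad\mbox{that is,}\qquad N_f=3 .
\end{equation}
Table~\ref{tab2} displays the cancellation directly. Several copies of ${\cal H}$ would give the higher multiples of three. These are excluded by asymptotic freedom of $SU(3)_c$, which requires $4N_f\leq16$.

\begin{table}
\caption{\label{tab2}Anomalies of one family and of the heavy set, normalized as in Ref.~\cite{swz}. The other anomalies vanish in each set separately.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Anomaly & ${\cal F}$ & ${\cal H}$\\ \hline
$[U(1)_X]^3$ & $3\sigma/8$ & $-9\sigma/8$\\
$[SU(4)_L]^2U(1)_X$ & $-\sigma/2$ & $3\sigma/2$\\
$[SU(4)_L]^3$ & 2 & $-6$\\
\end{tabular}
\end{ruledtabular}
\end{table}

No multiplicity in ${\cal H}$ was adjusted to obtain three. There is one $\psi_r$ for each doublet of $\Theta$, and it must be a 4 rather than a $4^*$ in order to couple to $\Theta$ through a scalar quadruplet.

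The result is in fact independent of the rank and of the charge operator. In $SU(N)_L\otimes U(1)_X$ with $N\geq3$ and arbitrary $x_3,\dots,x_N$, put the quarks of each family in the $N$ and the leptons in the $N^*$. Let ${\cal H}$ consist of a conjugate symmetric tensor with $X=x_1+x_2$, one fundamental with $X=x_r-x_1-x_2$ for each $r=3,\dots,N$, and one singlet with $X=x_1+x_2-x_r-x_s$ for each $r<s$. The pairing above shows that ${\cal H}$ is again vectorlike under the SM group. Then $\mbox{Tr}(QT_{3L}^2)=0$, and the argument after Eq.~(\ref{anom}) leaves only the cubic condition. The symmetric tensor has ${\cal A}=N+4$ \cite{group}, so this condition is
\begin{equation}\label{allN}
2N_f-(N+4)+(N-2)=2(N_f-3)=0 .
\end{equation}

Returning to $N=4$, the spectrum for $\sigma=1$ contains no conjugate pair of nonsinglet multiplets. For $\sigma=0$, $\psi_4$ is conjugate to $L_L$, and deleting one such pair leaves the nonsinglet content of the flipped model \cite{dma}, up to conjugation. For $\sigma=-1$ both $\psi_r$ are conjugate to $L_L$. The symmetries introduced next forbid these pairs from combining.

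\subsection{\label{sec:scal}Scalars}
We use four quadruplets and an antisymmetric sextet,
\begin{equation}\label{vev}
\begin{array}{ll}
\phi_k\sim[1,4^*,x_k],\qquad & \langle(\phi_k)_l\rangle=v_k\delta_{kl},\\[2pt]
\Sigma\sim[1,6,-\sigma/2], & \langle\Sigma^{12}\rangle=-\langle\Sigma^{21}\rangle=w,
\end{array}
\end{equation}
where $(v_1,v_2,v_3,v_4)=(v,v',V,V')$ and $V,V',w\gg v,v'$. All their components have charge $0$ or $\pm1$.

Two symmetries are imposed. The first extends the $Z_2$ of Ref.~\cite{swz}, its odd fields being
\begin{equation}\label{z2}
\phi_r,\quad D^c_r,\quad E^c_r,\quad \psi_r\qquad(r=3,4).
\end{equation}
The second is lepton number, equal to $+1$ for $L_L$, $-1$ for $e^c,\nu^c,E^c_r$, and zero for all other fields, including ${\cal H}$ and $\Omega$. The vacuum preserves lepton number. It also preserves the product $P$ of the $Z_2$ generator with the gauge transformation $Dg(1,1,-1,-1)$. The ordinary fermions are even under $P$, while $D_r$ and $E_r$ are odd. (A similar parity is used in Ref.~\cite{huong}.)

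To see that Eq.~(\ref{vev}) can be the ground state, consider the invariant renormalizable potential
\begin{align}\nonumber
{\cal V}={}&\sum_k\lambda_k(\phi_k^\dagger\phi_k-v_k^2)^2+\sum_{k<l}\lambda_{kl}|\phi_k^\dagger\phi_l|^2+\lambda_\Sigma(|\Sigma|^2-w^2)^2\\ \label{pot}
&+\sum_{k<l}\big|\mu\Sigma^{kl}-\xi\epsilon^{klmn}(\phi_3)_m(\phi_4)_n\big|^2
+\sum_l\big|\xi'(\phi_1)_k\Sigma^{kl}-\mu'(\phi_2^*)^l\big|^2 .
\end{align}
Here $|\Sigma|^2=\sum_{k<l}|\Sigma^{kl}|^2$, all parameters are positive, $\mu w=\xi VV'$ and $\mu'v'=\xi'vw$. The potential is nonnegative and vanishes at Eq.~(\ref{vev}).

At any zero of ${\cal V}$ the first two sums force the matrix with columns $\phi_k/v_k$ to be unitary. An $SU(4)_L$ rotation brings it to $Dg(e^{i\theta},1,1,1)$. The fourth term then fixes $\Sigma$, and the last one gives $\theta=0$. The zeros thus form a single gauge orbit. The same steps, applied to the linearized conditions, show that the Hessian vanishes only along this orbit. Of the 44 real scalars, 15 are Goldstone bosons and 29 have positive squared masses.

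Because this minimum is nondegenerate and the quartic part of ${\cal V}$ is strictly positive, it continues to a unique global minimum when all allowed couplings are slightly varied. The implicit function theorem, applied to the fields invariant under $U(1)_Q$ and $P$, shows that both symmetries stay unbroken. A vacuum with these symmetries can be brought to the form of Eq.~(\ref{vev}), up to phases, by a gauge rotation and a unitary redefinition of $\phi_3,\phi_4$. The one exception is that $\langle\Sigma^{34}\rangle$ may be nonzero for $\sigma=0$. In the neutral currents below, this only adds $|\langle\Sigma^{34}\rangle|^2$ to $w^2$.

\subsection{\label{sec:gauge}Gauge bosons and currents}
Let $g$ and $g_X$ be the couplings of $SU(4)_L$ and $U(1)_X$. The $W$ boson does not mix with the other charged bosons, and
\begin{equation}
M_W^2=\frac{g^2}{2}v_0^2,\qquad v_0^2=v^2+v'^2=(174\ \mbox{GeV})^2 .
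\end{equation}
The bosons that connect an index $i$ to an index $r$ are heavy and odd under $P$. The one that connects 3 to 4 is heavy and does not couple to ordinary fermions.

For the diagonal bosons, let $W_k$ be the diagonal entries of the $SU(4)_L$ gauge field matrix, let $B$ be the $U(1)_X$ field, and suppress Lorentz indices. The vacuum expectation value of $\phi_k$ couples to
\[
a_k=x_kg_XB-gW_k,\qquad\sum_ka_k=0 .
\]
The $k$th component of a 4 with electric charge $q$ couples to $qg_XB-a_k$, and that of a $4^*$ to $qg_XB+a_k$.

The kinetic terms are built from the quadratic form $B^2+2\sum_kW_k^2$. Expressing it through $B$ and the $a_k$, and completing the square in $B$, identifies the photon $A$:
\[
g_XB=eA+2S_W^2(a_1+\kappa_3a_3+\kappa_4a_4),\qquad
\frac1{e^2}=\frac1{g_X^2}+\frac{2}{g^2}\sum_kx_k^2 .
\]
Here $S_W=e/g$, and we shall write $C_W^2=1-S_W^2$ and $T_W=S_W/C_W$. Leaving out the photon, the mass terms and the couplings to ordinary fermions are
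\begin{equation}\label{lnc}
{\cal L}=\sum_kv_k^2a_k^2+w^2(a_3+a_4)^2+a_1J_1+a_2J_2-2S_W^2(a_1+\kappa_3a_3+\kappa_4a_4)J_{EM},
\end{equation}
where, summing over the three families,
\begin{equation}\label{j12}
J_1=\bar u_L\gamma u_L-\bar e_L\gamma e_L,\qquad J_2=\bar d_L\gamma d_L-\bar\nu_L\gamma\nu_L .
\end{equation}

At zero momentum the massive fields can be eliminated exactly. Put
\[
a_3=-\frac{V'^2(a_1+a_2)}{V^2+V'^2}+z,\qquad a_4=-\frac{V^2(a_1+a_2)}{V^2+V'^2}-z .
\]
Then Eq.~(\ref{lnc}) becomes
\begin{align*}
{\cal L}={}&v^2a_1^2+v'^2a_2^2+\Lambda_0^2(a_1+a_2)^2+a_1j_1+a_2j_2\\
&+(V^2+V'^2)z^2-2S_W^2(\kappa_3-\kappa_4)zJ_{EM},
\end{align*}
with
\begin{gather*}
\Lambda_0^2=w^2+\frac{V^2V'^2}{V^2+V'^2},\qquad
\bar\kappa=\frac{V'^2\kappa_3+V^2\kappa_4}{V^2+V'^2},\\
j_1=J_1-2S_W^2(1-\bar\kappa)J_{EM},\qquad j_2=J_2+2S_W^2\bar\kappa J_{EM}.
\end{gather*}
The quadratic form in $a_1,a_2$ has determinant $v_0^2\Lambda^2$, where $\Lambda^2=\Lambda_0^2+v^2v'^2/v_0^2$. Eliminating these two fields gives
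\[
-\frac{\Lambda_0^2(j_1-j_2)^2+v'^2j_1^2+v^2j_2^2}{4v_0^2\Lambda^2}
=-\frac{(j_1-j_2)^2}{4v_0^2}-\frac{(v'^2j_1+v^2j_2)^2}{4v_0^4\Lambda^2}.
\]
The combination $J_Z=(j_1-j_2)/2$ is the neutral current of the SM. With $s_\beta=v/v_0$ and $c_\beta=v'/v_0$, and after eliminating $z$, we obtain
\begin{gather}\label{leff}
{\cal L}_{eff}=-\frac{J_Z^2}{v_0^2}-\frac{J'^2}{4\Lambda^2}-\frac{S_W^4(\kappa_3-\kappa_4)^2}{V^2+V'^2}J_{EM}^2,\\ \label{jp}
J'=c_\beta^2J_1+s_\beta^2J_2-2S_W^2(c_\beta^2-\bar\kappa)J_{EM}.
\end{gather}
This tree-level result includes all the mixing among the three massive diagonal bosons. It does not require the conditions $v=v'$ and $V=V'$ used in Refs.~\cite{swz,ns}.

\section{\label{sec:mass}Fermion spectrum}
No scalar carries color or lepton number. A family field therefore cannot appear in a mass term or a Yukawa coupling together with a field of ${\cal H}$ or $\Omega$. The model thus has a second parity $P'$, under which exactly the fields of ${\cal H}$ and $\Omega$ are odd.

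For the same reason, the only allowed products of two family fields are $Q_L$ times a singlet antiquark and $L_L$ times a singlet antilepton. The $X$ charges and Eq.~(\ref{z2}) then select the scalars. With family and spinor indices suppressed, the most general Yukawa Lagrangian of the families is
\begin{align}\nonumber
{\cal L}^{\cal F}_Y={}&Q_L\Big(\phi_1h^uu^c+\phi_2h^dd^c+\sum_{r,s}\phi_rh^{rs}D^c_s\Big)\\ \label{yuk}
&+L_L\Big(\phi_1^*h^ee^c+\phi_2^*h^\nu\nu^c+\sum_{r,s}\phi_r^*f^{rs}E^c_s\Big)+h.c.
\end{align}
The couplings are arbitrary $3\times3$ matrices, except that those with $r\neq s$ vanish for $\sigma=0$. The ordinary fermions, including the neutrinos, have the Dirac mass matrices
\begin{equation}\label{mord}
M^u=h^uv,\qquad M^d=h^dv',\qquad M^e=h^ev,\qquad M^\nu=h^\nu v' .
\end{equation}
These accommodate any masses and mixing angles. The fields $D_r$ and $E_r$ have the $6\times6$ mass matrices $v_rh^{rs}$ and $v_rf^{rs}$. The parities $P$ and $P'$ forbid all mixing of ordinary with exotic fermions, so the Cabibbo-Kobayashi-Maskawa (CKM) matrix and the lepton mixing matrix are unitary.

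It remains to make ${\cal H}$ heavy. A renormalizable Majorana mass for the triplet $\Theta_{ij}$ would need a scalar $20'$ with $X=-\sigma$, which has exotic charges by Table~\ref{tab1}. This is why we introduced $\Omega$ and $\Sigma$. The symmetries allow
\begin{equation}\label{yukh}
{\cal L}^{\cal H}_Y=\sum_ry_r\Theta_{kl}\psi_r^k(\phi_r^*)^l+y_\chi\chi\psi_3^k(\phi_4)_k
+y_\Omega\Theta_{kl}\Omega^l_m\Sigma^{km}+\frac M2\Omega^k_l\Omega^l_k+h.c.
\end{equation}
At $v=v'=0$ it suffices to examine one component of each $SU(2)_L$ multiplet. Up to field normalizations, the mass terms of the triplets, of the doublets and of the mixed singlets are, respectively,
\begin{gather}\nonumber
(\Theta_{11},\Omega^2_1)\begin{pmatrix}0&y_\Omega w\\-y_\Omega w&M\end{pmatrix}\begin{pmatrix}\Theta_{22}\\ \Omega^1_2\end{pmatrix},\qquad
(\Theta_{1r},\Omega^2_r)\begin{pmatrix}y_rv_r&y_\Omega w\\0&M\end{pmatrix}\begin{pmatrix}\psi_r^1\\ \Omega^r_2\end{pmatrix},\\ \label{mh}
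(\Theta_{34},\chi)\begin{pmatrix}y_3V&y_4V'\\y_\chi V'&0\end{pmatrix}\begin{pmatrix}\psi_3^4\\ \psi_4^3\end{pmatrix}.
\end{gather}
In addition, $\Theta_{rr}$ and $\psi_r^r$ pair with mass $y_rv_r$, and the four weak singlets of $\Omega$ have mass $M$.

All the determinants are nonzero when the couplings are. Hence all 34 Weyl fields of ${\cal H}$ and $\Omega$ are massive before electroweak breaking. For some $\sigma$ further couplings within this sector are allowed. The full determinant is a polynomial that does not vanish identically, so the conclusion holds for generic values of them as well. The light fermions are just three SM families with Dirac neutrinos.

\section{\label{sec:con}Constraints on the parameters of the model}

\subsection{Z-pole observables and atomic parity violation}
For brevity we take $\sigma=\pm1$, where the last term of Eq.~(\ref{leff}) vanishes and $1-2\bar\kappa=\sigma$. The hypercharge current $J_Y$ satisfies $C_W^2J_{EM}=J_Z+J_Y$, so Eq.~(\ref{jp}) can be written as
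\begin{equation}
J'=J_0+\eta J_Z,\qquad J_0=\tfrac12(J_1+J_2)-\sigma T_W^2J_Y,\qquad\eta=\cos2\beta-\sigma T_W^2 .
\end{equation}
The $SU(2)_L$ invariant current $J_0$ is that of the unmixed $Z'$, and $\eta$ measures the $Z-Z'$ mixing. To first order in $\epsilon=v_0^2/(4\Lambda^2)$,
\[
-v_0^2{\cal L}_{eff}=(1+\epsilon\eta^2)(J_Z+\epsilon\eta J_0)^2+\epsilon J_0^2 .
\]
The shifts of the $\rho$ parameter and of the $Z$ current are therefore
\begin{equation}\label{rho}
\delta\rho=\epsilon\eta^2,\qquad\delta J_Z=\epsilon\eta J_0 .
\end{equation}

Write $J'=\sum_f\bar f\gamma(g_V^f-g_A^f\gamma_5)f$. The term $J'^2$ changes the weak charge of a nucleus with $Z$ protons and $N$ neutrons by $-16\epsilon g_A^e[(2Z+N)g_V^u+(Z+2N)g_V^d]$. At fixed $\alpha$, $G_F$ and $M_Z$ there is also the shift $\delta S_W^2=-S_W^2C_W^2\delta\rho/(C_W^2-S_W^2)$. The sum is
\begin{equation}\label{qw}
\Delta Q_W=4\epsilon c_\beta^2\big[(2Z+N)c_\beta^2+(Z+2N)s_\beta^2-4S_W^2(c_\beta^2-\bar\kappa)Z\big]
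+\frac{4S_W^2C_W^2Z}{C_W^2-S_W^2}\,\delta\rho .
\end{equation}

As an illustration take $V=V'$ and $v=v'$. The field $z$ then decouples, and to leading order
\[
M_{Z'}^2=\Big(g^2+\frac{g_X^2}{2}\Big)\Lambda^2,\qquad
\epsilon=\frac{C_W^2}{2-3S_W^2}\frac{M_W^2}{M_{Z'}^2}.
\]
For $S_W^2=0.2312$ and $M_{Z'}=5$ TeV we find $\epsilon=1.5\times10^{-4}$ and $\delta\rho=1.4\times10^{-5}$. For cesium, $\Delta Q_W=0.05$ if $\sigma=1$ and $0.07$ if $\sigma=-1$. These shifts are well below the experimental errors quoted in Ref.~\cite{swz}, which are about one part in $10^3$ for the $Z$ widths and 0.46 for $Q_W$.\footnote{For $\sigma=-1$ the term $J_0^2$ alone gives $\Delta Q_W=(1.23Z+1.04N)M_Z^2/M_{Z'}^2$. The same result follows from the first-family couplings tabulated in Ref.~\cite{swz}. The coefficient printed there is four times larger.}

\subsection{FCNC processes}

\subsubsection{Tree level}
All three families have the same gauge quantum numbers and do not mix with exotic fermions. The coupling of any neutral gauge boson to ordinary fermions of given charge and chirality is thus a multiple of the unit matrix. It remains so in the mass basis.

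By Eq.~(\ref{yuk}), the only neutral scalar components that couple to two ordinary fermions are $(\phi_1)_1$ and $(\phi_2)_2$. Their couplings are $M^u/v$, $M^e/v$ and $M^d/v'$, $M^\nu/v'$, which are diagonalized together with the masses. This is natural flavor conservation in the sense of Ref.~\cite{nfc}.

Mixing among the neutral bosons only forms linear combinations of these diagonal couplings. Exotic states cannot be exchanged either. Cutting an internal line of a tree diagram separates the external legs, so that line is even under $P$ and $P'$ whenever the external particles are. Therefore {\it for all Yukawa couplings, and all values of the vacuum expectation values in Eq.~(\ref{vev}), Model U has no tree-level FCNC among ordinary quarks or leptons.}

\subsubsection{Loop level}
Generic matrices $h^{rs}$ and $f^{rs}$ induce FCNC through loops of exotic fermions, as they do in the nonuniversal models. In Model U, however, the gauge interactions are invariant under $U(3)$ rotations of the three $Q_L$ and of the three $L_L$. Let $D^c_r$ and $E^c_r$ transform as their conjugates, and suppose that the heavy Yukawa couplings respect this symmetry:
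\begin{equation}\label{mfv}
h^{rs}\propto I_3,\qquad f^{rs}\propto I_3 .
\end{equation}
Flavor is then broken only by the four matrices in Eq.~(\ref{mord}). Radiative corrections to Eq.~(\ref{mfv}) are built from these matrices, so the model has minimal flavor violation \cite{mfv}. In particular, for $h^\nu\to0$ the three lepton flavors are conserved to all orders.

Under Eq.~(\ref{mfv}) one can say more about $K^0$, $B^0_d$ and $B^0_s$ mixing. Choose the basis in which $h^d$ is diagonal, so that $h^u$ is the only flavor changing quark coupling. A one-loop diagram that changes flavor on both quark lines must be a box. Each of its vertices has one $P$-even external leg, so its four internal lines are all even or all odd.

An odd box has no $h^u$ vertex, because such a vertex contains $u^c$, which is neither odd nor external. The odd boxes therefore conserve flavor. In an even box, flavor is changed only by the $W$ and by the charged components of the doublets $(\phi_1)_i$ and $(\phi_2)_i$. Exchanging $u$ and $d$ gives the same result for $D^0$ mixing.

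One-loop meson mixing thus consists of the SM boxes and the charged Higgs boxes of a two-doublet model with natural flavor conservation, with the charged Higgs field possibly spread over several mass eigenstates. No heavy gauge boson or exotic fermion contributes.

\section{\label{sec:comp}Confronting Model U with the nonuniversal models}
Equation (\ref{leff}) with $w=0$ also applies to Models A, B, E and F. A quark family in the $4^*$ contributes $-\bar d_L\gamma d_L$ to $J_1$ and $-\bar u_L\gamma u_L$ to $J_2$. Its contribution to $J_Z$ is unchanged. In $J'$, the coefficients $(c_\beta^2,s_\beta^2)$ of $(u_L,d_L)$ become $(-s_\beta^2,-c_\beta^2)$, so both drop by exactly one.

Let the unit vector $n$ give the components of the exceptional doublet in the mass basis. The gauge contribution to the mixing of quark flavors $q$ and $q'$ is then
\begin{equation}\label{heff}
H_{eff}=\frac{(n_qn_{q'}^*)^2}{4\Lambda^2}\,(\bar q_L\gamma_\mu q'_L)^2,\qquad
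\Lambda^2=\frac{V^2V'^2}{V^2+V'^2}+\frac{v^2v'^2}{v^2+v'^2}.
\end{equation}
For $V=V'\gg v=v'$ this agrees with the effective Hamiltonian of Ref.~\cite{swz}.

Equation (\ref{heff}) does not depend on $\sigma$. For a given $n$, meson mixing therefore constrains the breaking scale equally in the $b=c=1$ and the $b=1$, $c=-2$ classes. Moreover, the vectors $n$ of the up and down sectors are related by the CKM matrix, none of whose entries vanishes. They cannot both be basis vectors. In these four models the tree-level FCNC can be reduced by alignment, but never removed.

Table~\ref{tab3} summarizes the comparison. Relative to Model B, the additional nonsinglet fields of Model U are $\Theta$, $\psi_3$, $\psi_4$, $\Omega$ and $\Sigma$. The number of colored fields is the same.

\begin{table}
\caption{\label{tab3}Classes of 3-4-1 models without exotic electric charges.}
\begin{ruledtabular}
\begin{tabular}{lccc}
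Class & Three-family & Universal quarks & Universal leptons\\ \hline
Models A, B, E, F \cite{ps,swz} & yes & no & yes\\
Flipped \cite{dma} & yes & yes & no\\
Sequential \cite{class341} & no & yes & yes\\
Model U & yes & yes & yes\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec:sum}Summary and conclusions}
Anomaly cancellation in the 3-4-1 theory can fix the number of families without treating any family differently. The heavy leptons in Eq.~(\ref{heavy}) are vectorlike under the SM, yet their anomalies are exactly $-3$ times those of one family. The same holds for every $SU(N)_L\otimes U(1)_X$ with $N\geq3$ and any charge operator. As in all three-family models, the prediction is conditional on the kinds of multiplets admitted.

On this basis we built a renormalizable model with ordinary electric charges in every sector, a stable tree-level vacuum, heavy exotic fermions and a unitary CKM matrix. It has no tree-level FCNC from gauge bosons or scalars. The bound of 11.5 TeV in Ref.~\cite{swz}, and its dependence on a mass matrix ansatz, are thereby removed. If the heavy Yukawa couplings are flavor symmetric, the new gauge bosons and fermions are absent from meson mixing at one loop too.

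We also proved that, with ordinary charges and no mirror quarks, every universal three-family 3-4-1 spectrum contains a weak triplet of leptons with zero hypercharge. It has at least 30 nonsinglet lepton fields, and this minimum is reached only by Eq.~(\ref{sol}).

We have not performed a global electroweak fit or a collider analysis. Dilepton searches still constrain the neutral gauge bosons, as studied for the same first-family couplings in Ref.~\cite{class341}. The parities $P$ and $P'$ make the lightest odd states stable. Both odd sectors contain neutral particles, and their cosmology remains to be examined.

\end{document}
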